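\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem*{numberlesstheorem}{Theorem}
\newtheorem*{numberlesscorollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\cw}{\operatorname{cw}}

\begin{document}

\title{The Third Hull of a Knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 52A35, 53A04, 57M12}

\maketitle

All knots in this paper are tame. Unless it is called smooth, a
\emph{representative} of a knot is a simple closed polygon in $\R^3$ of
that knot type. To count how many times a plane \emph{cuts} a closed curve,
we count the components of their intersection, taking twice each component
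at which the curve fails to change sides.

The \emph{$n$-th hull} of a closed curve is the set of points $x$ such that
every plane through $x$ cuts the curve at least $2n$ times. The first hull
is the convex hull, and the higher hulls consist of the points that the
curve surrounds several times. The \emph{hull number} $u(K)$ of a knot $K$
is the largest $n$ for which every representative has nonempty $n$-th hull.
It is at most the bridge number. Passing to an inscribed polygon can only
shrink the hulls, so $u(K)$ is unchanged if smooth representatives are
allowed as well.

These notions are due to J. Cantarella, G. Kuperberg, R. Kusner, and
J. Sullivan \cite{CKKS}. They proved that a knotted curve has nonempty
second hull, which strengthens the F\'ary--Milnor theorem. They knew of no
knot that must have a third hull, suggested that prime $3$-bridge knots
might, and asked for topological invariants that force an $n$-th hull when
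$n\geq 3$. I. Izmestiev \cite{Iz} found that the torus knot $T(3,4)$ has
hull number only $2$, and proved that $u(T(p,q))\geq p/2$ for $p<q$. To our
knowledge, the torus knots with $p\geq 5$ are the only knots that have been
shown in the literature to have hull number greater than $2$.

Recall that an \emph{arborescent tangle} is one built from rational tangles
by repeatedly gluing two tangles along a disk containing two endpoints of
each. A knot is \emph{arborescent,} or algebraic in the sense of Conway
\cite{Conway}, if it is the union of two such tangles. The unknot, the
$2$-bridge knots, and the Montesinos knots are examples. Our main result
determines exactly which knots must have a third hull:

\begin{numberlesstheorem}[Third Hull Theorem]
A knot has a representative with empty third hull if and only if it is a
connected sum of arborescent knots.
\end{numberlesstheorem}

The proof gives an equivalent condition on the double branched cover, which
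is easy to apply.

\begin{numberlesscorollary}
Let $K$ be a nontrivial knot.
\begin{enumerate}
\item If the geometric decomposition of the double branched cover of $K$
has a hyperbolic piece, then $u(K)\geq 3$.
\item If $K$ has bridge number $3$, then $u(K)=2$ when $K$ is a connected
sum of arborescent knots, and $u(K)=3$ otherwise. In particular,
$u(8_{18})=3$.
\item The torus knots of hull number $2$ are $T(2,q)$, $T(3,4)$, $T(3,5)$,
and their mirror images.
\end{enumerate}
\end{numberlesscorollary}

For the higher hulls, we obtain a topological description up to a constant
factor. The \emph{sphere width} $w(K)$, defined precisely in
section~\ref{sec:reductions}, is the least $k$ such that $K$ can be
assembled from unknotted arcs by gluing tangles along disks, no tangle
having more than $k$ endpoints. This is a recursive form of the sphere
decompositions studied in \cite{MPSS,LM}.

\begin{numberlesstheorem}[Width Theorem]
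For every knot $K$, $\frac{1}{8}w(K)\leq u(K)\leq \frac{1}{2}w(K)$.
\end{numberlesstheorem}

\noindent This ties the hull number to a familiar combinatorial invariant,
the least tree-width $\tw(K)$ of a diagram of $K$.

\begin{numberlesscorollary}
For every nontrivial knot $K$,
\[ \tfrac{1}{12}\,(\tw(K)+1)\leq u(K)\leq 2\,(\tw(K)+1)\ .\]
\end{numberlesscorollary}

\noindent So a family of knots has unbounded hull number exactly when it
has unbounded tree-width.

\section{Outline of the proof}
\label{sec:outline}

Here we describe the plan of the argument and the origins of its
ingredients.

Section~\ref{sec:reductions} defines the sphere width, and shows that
connected sums of arborescent knots have sphere width at most $4$. It also
disposes of nontransverse planes: if $u(K)\leq n$, then for a suitable
smooth representative, every point lies on a plane that meets it
transversely in at most $2n$ points.

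The Width Theorem occupies the next two sections. In
section~\ref{sec:realize}, a tangle decomposition is laid out in space along
a tree, so that every point lies on a plane that crosses only one branch.
This is an iterated version of a construction in section~5 of \cite{Iz}. In
section~\ref{sec:cut}, we go the other way, cutting space into convex cells
by planes that divide the endpoints of each cell fairly evenly. Repeated
cutting of convex cells was used by J. Pardon \cite{Pardon} to study
distortion. The Width Theorem gives one direction of the Third Hull Theorem.
The other direction has three steps.

Step~1 (``finding a core'') is to show that if $K$ is not a connected sum of
arborescent knots, then some piece of its double branched cover is either
not Seifert-fibered, or has a fiber which the covering involution does not
reverse. We call the fundamental group of such a piece a \emph{core.} This
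is done in section~\ref{sec:cores}.

Step~2 (``labeling the sides'') is to show that each sphere meeting $K$ in
at most four points has exactly one side that carries a chosen core, called
the \emph{heavy} side, and that these labels are compatible with tangle
sums. The spheres come from arbitrary planes, so they cannot be assumed
incompressible. The labeling, constructed in section~\ref{sec:labels}, is a
tangle in the sense of graph minor theory \cite{RS}, of the kind adapted to
knots by C. Lunel and A. de Mesmay \cite{LM}.

Step~3 (``intersecting the heavy sides'') is to find a point common to all
heavy half-spaces, by Helly's theorem. The use of Helly's theorem was
suggested in \cite{CKKS}, and Izmestiev \cite{Iz} applied it to half-spaces
labeled by means of the knot group. The difficulty is that four planes may
meet the knot in sixteen points altogether, while our labels exist only for
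spheres that meet it in at most four. In section~\ref{sec:helly}, two
counting arguments replace the four planes by a system of such spheres.

Two matters are not settled here. We treat only knots, and not links. Also,
when $u(K)\geq 3$ our results in general determine it only within a factor
of $4$, and we have no reason to believe that the constant $\frac18$ is
optimal.

\section{Reductions}
\label{sec:reductions}

In this section we set up the sphere width, and replace polygons by smooth
curves for which only transverse planes need be considered. We regard $\R^3$
as a subset of $S^3$.

A \emph{tangle} is a pair $(B,T)$, where $B$ is a $3$-ball and $T$ is a
properly imbedded compact $1$-manifold. Its \emph{order} is the number of
endpoints of $T$, which is even. If a properly imbedded disk transverse to
$T$ cuts $B$ into balls $B_1$ and $B_2$, then we call $(B,T)$ a \emph{sum}
of the tangles $(B_i,T\cap B_i)$. When a knot has been fixed, a ball with
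boundary transverse to it stands for the tangle that it contains, and $B^*$
denotes the closure of $S^3-B$.

For even $k\geq 2$, let $\T_k$ be the smallest class of tangles which
contains the empty tangle and the single unknotted arc, and contains every
sum of two of its members that has order at most $k$. Tangles are taken up
to homeomorphism, so $\T_k$ contains all trivial tangles of order at most
$k$. The \emph{sphere width} $w(K)$ is the least $k$ such that
$(B,K)\in\T_k$, where $B$ is a ball with $K$ in its interior. The unknot has
$w=2$ and $u=1$, so both of our theorems hold for it.

\begin{lemma}
If $K$ is a connected sum of arborescent knots, then $w(K)\leq 4$.
\label{lem:arborescent}
\end{lemma}

\begin{proof}
Arborescent tangles lie in $\T_4$. If $K$ is the union of two of them,
remove from $S^3$ a small ball that misses $K$ and is centered on their
common boundary. What remains is their sum along a disk, so $w(K)\leq 4$.

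It now suffices to show that $w(K_1\# K_2)\leq k$ when each $w(K_i)\leq k$.
Fix a construction of $K_1$ in $\T_k$. Whenever $B$ is a sum of $B_1$ and
$B_2$, the ball $B_1^*$ is a sum of $B_2$ and $B^*$. Working down from the
largest ball, whose complement is the empty tangle, we find that
$B^*\in\T_k$ for every ball $B$ in the construction. Take $B$ to be one of
the initial unknotted arcs. Substituting $B^*$ for an initial unknotted arc
in a construction of $K_2$ produces $K_1\# K_2$.
\end{proof}

We will twice use the fact that every isotopy class of
orientation-preserving homeomorphisms of a sphere with marked points is
induced by a braid. So any gluing of two tangles can be brought into a
standard position by attaching braids to them.

The \emph{carving width} of a graph is the least $k$ such that its vertex
set can be split in two repeatedly, down to single vertices, with at most
$k$ edges leaving each set that occurs. As in \cite{MPSS}, we subdivide the
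edges of diagrams as needed to make them simple graphs, and write $\cw(K)$
for the least carving width of a diagram of $K$. Bienstock's inequalities
\cite{Bienstock} for graphs of degree at most $4$ give
\[ \tfrac23\,(\tw(K)+1)\leq \cw(K)\leq 4\,(\tw(K)+1)\ .\]
The next lemma therefore reduces the second corollary of the introduction to
the Width Theorem.

\begin{lemma}
If $K$ is nontrivial, then $w(K)\leq \cw(K)\leq\max\{w(K),4\}$.
\label{lem:carving}
\end{lemma}

\begin{proof}
The first inequality comes from sections 2.1 and 3 of \cite{MPSS}. There, a
diagram of carving width $k$ is cut by disjoint circles, each crossing at
most $k$ edges, into disks containing one vertex and pairs of pants crossed
by arcs that join different boundary circles. When the circles are capped
off to spheres, each disk gives a trivial tangle and each pair of pants
gives a sum.

For the second, let $k=\max\{w(K),4\}$. We show inductively that each
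tangle in $\T_k$ has a diagram in a disk, with a vertex on every strand,
whose vertex set can be split as required. Edges running to the boundary of
the disk are counted as leaving. An unknotted arc is drawn with one vertex
of degree $2$. To draw a sum, attach braids to the two diagrams so that the
gluing becomes the planar one. Adding the crossings of the braids one at a
time does not change the number of edges that leave, and after the gluing
this number is the order of the sum. Finally, a subdividing vertex may be
grouped with one of its neighbors without increasing the width.
\end{proof}

For the smoothing, put $\omega_m(t)=c_m(1+\cos t)^m$, with $c_m$ chosen so
that the integral over a period is $1$. We use Theorem~1 of \cite{PS}.

\begin{theorem}[P\'olya--Schoenberg]
Let $f\colon \R/2\pi\Z\to\R$ be continuous. If the trigonometric polynomial
$f*\omega_m$ is not identically zero, then the number of its zeros, counted
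with multiplicity, is at most the number of cyclic sign changes of $f$.
\label{thm:PS}
\end{theorem}

\begin{lemma}
Let $K$ be a nontrivial knot with $u(K)\leq n$. Then $K$ has a smooth
representative such that every point of $\R^3$ lies on a plane that is
transverse to it and meets it in at most $2n$ points.
\label{lem:smooth}
\end{lemma}

\begin{proof}
Let $\gamma\colon\R/2\pi\Z\to\R^3$ parameterize, at constant speed, a
representative with empty $(n+1)$-st hull, and put
$\gamma_m=\gamma*\omega_m$. Each parameter has a neighborhood on which the
component of $\gamma'$ in some fixed direction has a positive lower bound.
Since $\omega_m$ is a positive approximate identity, the same holds for
$\gamma_m'$ on a smaller neighborhood, for all large $m$. Also
$\gamma_m\to\gamma$ uniformly. So for large $m$ the linear homotopy from
$\gamma$ to $\gamma_m$ consists of piecewise smooth imbeddings, and
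$\gamma_m$ represents $K$. In particular, $\gamma_m$ is not planar.

For an affine function $\ell$, we have
$\ell\circ\gamma_m=(\ell\circ\gamma)*\omega_m$, and the number of sign
changes of $\ell\circ\gamma$ is at most the number of times that the plane
$\ell=0$ cuts $\gamma$. By theorem~\ref{thm:PS}, each point $x$ lies on a
plane that meets $\gamma_m$ at most $2n$ times, counting multiplicity. All
nearby planes then meet $\gamma_m$ in at most $2n$ points.

It remains to see that almost every plane through $x$ is transverse. By
analyticity, only finitely many tangent lines of $\gamma_m$ contain $x$, and
each lies in a one-parameter family of planes. Every other tangent line lies
in just one plane through $x$, which varies smoothly with the point of
tangency. So the nontransverse planes have measure zero in the projective
plane of all planes through $x$.
\end{proof}

We will use Helly's theorem in the following form: a family of compact
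convex subsets of $\R^3$ has a common point, provided that every subfamily
with at most four members does.

\section{From tangle sums to planes}
\label{sec:realize}

In this section we prove the upper bound of the Width Theorem.

\begin{proposition}
If $w(K)\leq k$, then $K$ has a representative such that every point lies on
a plane that cuts it at most $k$ times. Consequently $u(K)\leq w(K)/2$.
\label{prop:upper}
\end{proposition}

\begin{proof}
By a \emph{model} of a tangle we mean a polygonal $1$-manifold
$L\subset\R^3$ such that
\begin{enumerate}
\item the part of $L$ in $z\leq 0$ consists of vertical rays, and the part
in the ball $\{z\geq 0\}\cup\{\infty\}$ is the given tangle, and
\item every point of $\R^3$ lies on a plane of slope at most $2$ that cuts
$L$ at most $k$ times.
\end{enumerate}
We will show that each tangle in $\T_k$ has a model. For $(B,K)$, this is
the proposition. The empty set models the empty tangle. Two vertical rays
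joined by an inverted V model the unknotted arc, using horizontal planes.

Suppose that $B$ has order at most $k$ and is a sum of $B_1$ and $B_2$,
which lie in $\T_k$ and have models. Let $n_{12}$ be the number of points in
which the tangle meets the disk $B_1\cap B_2$, and let $n_{i3}$ be the
number of endpoints of $B$ that lie in $B_i$. Any two of these three numbers
have sum at most $k$.

Let $e_1$, $e_2$, $e_3$ be unit vectors in the $xz$-plane with sum zero and
$e_3=(0,0,-1)$, and put $h_i(p)=\langle p,e_i\rangle$. For each pair
$\{i,j\}$, with remaining index $l$, consider the broken line formed by the
two rays from $-e_l$ in the directions $e_i$ and $e_j$. Along it, $h_i$ and
$h_j$ are strictly monotone and $h_l\leq -1$. Take $n_{ij}$ copies of it,
and make all the copies disjoint by distinct small translations in the
$y$-direction. The part of the resulting figure in $h_i\geq 2$ consists of
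rays parallel to $e_i$, and lies in the wedge $W_i=\{h_j<0,\ h_l<0\}$.

For $i=1,2$, replace this part as follows, staying within $W_i$. Place a
very small copy of the model of $B_i$ at $5e_i$, with $e_i$ as its upward
direction and $h_i=5$ as its base plane. Cut off its rays at $h_i=3$, and
join them to the strands at $h_i=2$ by a braid on which $h_i$ is strictly
monotone. Call the result $L$. The three sectors
$\{h_i\geq h_j,\ h_i\geq h_l\}$ meet in pairs along half-planes, which $L$
crosses $n_{ij}$ times. We may choose the two braids so that the first two
sectors contain $B_1$ and $B_2$, glued as they are in $B$. The third sector
contains only vertical rays. So after an upward translation, $L$ satisfies~(1).

To check (2), choose $R$ so that all of $L$ except the downward rays lies
within distance $R/2$ of the origin. A point $p$ with $|p|\geq R$ lies on a
plane of slope at most $1$ whose distance from the origin is at least
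$R/\sqrt2$. This plane meets only the downward rays, of which there are at
most $k$.

Suppose that $|p|<R$, and choose $i$ with $h_i(p)\geq 0$. If $i=3$, or if
$h_i(p)\leq 4$, use the plane $h_i=h_i(p)$. Its slope is at most $\sqrt3$,
it misses $W_j$ and $W_l$, and it cuts $L$ exactly $n_{ij}+n_{il}\leq k$
times.

There remains the case when $i\in\{1,2\}$ and $h_i(p)>4$. Flatten the model
of $B_i$ toward its base plane by an affine map. This leaves the rest of $L$
unchanged, and makes the planes supplied by the model as nearly
perpendicular to $e_i$ as we wish. The part of $L$ in $h_i\leq 3$ consists
of a compact set and of rays along which $h_i$ decreases linearly. So after
enough flattening, independent of $p$, the plane supplied for $p$ misses
this part. In $h_i>3$, $L$ agrees with the model of $B_i$, so the plane cuts
$L$ at most $k$ times.
\end{proof}

\section{From planes to tangle sums}
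\label{sec:cut}

We now prove the lower bound of the Width Theorem.

\begin{proposition}
For every knot $K$, $w(K)\leq 8u(K)$.
\label{prop:lower}
\end{proposition}

\begin{proof}
We may assume that $K$ is nontrivial. Put $k=2u(K)$. In the smooth curve
given by lemma~\ref{lem:smooth}, inscribe a polygon of the same knot type,
and denote this polygon by $K$. Call a plane \emph{small} if it misses the
vertices of $K$ and meets $K$ in at most $k$ points. A plane that crosses an
edge also meets the corresponding arc of the smooth curve. So each point $x$
lies on a plane $P$ such that all planes near $P$ that miss the vertices are
small.

It follows that $x$ is interior to arbitrarily small tetrahedra whose faces
lie in small planes. Indeed, if $\nu$ is normal to $P$, we may take as
outward normals $-\nu$ and three vectors near $\nu$ whose positive span has
$\nu$ in its interior. Fix a cube $C$ with $K$ in its interior, and cover
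$C$ by the interiors of finitely many such tetrahedra, each meeting at most
two edges of $K$. Let $\mathcal P$ be the set of their face planes. After a
small perturbation, no point of $K$ lies on two of them.

A \emph{cell} is a polytope with nonempty interior, obtained by intersecting
$C$ with closed half-spaces bounded by planes of $\mathcal P$. We claim that
every cell $X$ of order $m\leq 4k$ lies in $\T_{4k}$. The case $X=C$ proves
the proposition.

We induct on the number of planes of $\mathcal P$ that meet the interior of
$X$. If there are none, then $X$ lies in one of the tetrahedra, so it
contains a trivial tangle of order at most $4$. If one of them cuts $X$ into
two cells of order at most $4k$, then induction applies to both.

Suppose for contradiction that there are such planes, and that each cuts off
a cell of order at least $4k+2$. At most $k$ endpoints of this cell lie on
the plane, so the closed half-space containing the cell contains at least
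$3k+2$ of the $m$ endpoints of $X$. Select this half-space. For each plane
of $\mathcal P$ that misses the interior of $X$, select the closed
half-space that contains $X$. Each selected half-space omits at most
\[ m-3k-2\leq m/4-2 \]
endpoints of $X$. So any four of them have at least eight endpoints of $X$
in common.

By Helly's theorem, applied to their intersections with $X$, some $x\in X$
lies in all the selected half-spaces. Let $\Delta$ be one of our tetrahedra
with $x$ in its interior. The half-spaces selected for its four faces
contain $x$, so their intersection is $\Delta$. Thus $\Delta$ contains at
least eight endpoints of $X$. But $\Delta$ meets at most two edges of $K$,
and since $X$ is convex, each edge contains at most two endpoints of $X$.
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} together are the Width
Theorem.

\section{Cores in the double branched cover}
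\label{sec:cores}

In this section we define cores, and show that a knot without one is a
connected sum of arborescent knots.

Let $K$ be nontrivial, let $M$ be the double cover of $S^3$ branched over
$K$, and let $\tau$ be the covering involution. If $K_1,\ldots,K_r$ are the
prime summands of $K$, then $M$ is the equivariant connected sum of their
double branched covers $M_1,\ldots,M_r$, and each $M_i$ is irreducible
\cite{KT}. Since $H_1(M;\Z/2)=0$, every closed surface in $M$ separates, and
is orientable. The preimage of a sphere that meets $K$ transversely in $0$,
$2$, or $4$ points is two spheres, one sphere, or a torus respectively. In
the last case, $\tau$ acts as $-1$ on the fundamental group of the torus.

By a \emph{piece} we mean a piece $N$ of the JSJ decomposition of some $M_i$
with infinite fundamental group, allowing $N=M_i$. We regard $\pi_1(N)$ as a
subgroup of $\pi_1(M)$, defined up to conjugacy. It is infinite, nonabelian,
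and freely indecomposable. The JSJ graph of $M_i$ is a tree. Each
Seifert-fibered piece has a planar base, since there are no Klein bottles or
nonseparating tori. The center of its fundamental group is infinite cyclic,
generated by the regular fiber.

We need two standard facts about these subgroups. First, since the edge
groups of the JSJ decomposition are abelian, $\pi_1(N)$ fixes exactly one
vertex of the Bass-Serre tree. So it is its own normalizer in $\pi_1(M_i)$,
and is not conjugate into the group of another piece. Second, if a
nontrivial element of $\pi_1(M_i)$ has nonabelian centralizer, then up to
conjugacy it is a power of the regular fiber of a Seifert-fibered piece, and
its centralizer is the group of that piece (see section~2.5 of \cite{AFW}).

A subgroup of $\pi_1(M)$ is called \emph{reversed} if it commutes with some
$g\neq 1$ such that $\tau(g)$ is freely homotopic to $g^{-1}$. A \emph{core}
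of $K$ is the fundamental group of a piece, provided that this group is not
reversed.

\begin{proposition}
If $K$ has no core, then each $K_i$ is arborescent.
\label{prop:no core}
\end{proposition}

\begin{proof}
A nontrivial knot whose double branched cover has finite fundamental group
is a $2$-bridge or Montesinos knot, by the orbifold theorem \cite{BLP} and
the classification of spherical orbifolds with underlying space $S^3$
\cite{Dunbar}. So we may assume that $\pi_1(M_i)$ is infinite. Write $\tau$
also for the involution of $M_i$. We use two results of W. Meeks and
P. Scott \cite{MS}. The JSJ tori of $M_i$ may be chosen to have
$\tau$-invariant union. Also, an involution of a Seifert-fibered piece that
preserves the subgroup generated by the fiber preserves a Seifert fibering
with the same fiber class.

Let $N$ be a piece of $M_i$, and let $g$ be an element showing that
$\pi_1(N)$ is reversed. Since $\pi_1(M_i)$ is a free factor of $\pi_1(M)$,
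it contains $g$, and $\tau(g)$ is freely homotopic to $g^{-1}$ in $M_i$. By
the facts above, $N$ is Seifert-fibered, $g$ is a power of its fiber, and
the centralizer of $g$ is $\pi_1(N)$. The centralizer of $\tau(g)$ is then
conjugate both to $\pi_1(N)$ and to $\pi_1(\tau(N))$, so $\tau(N)=N$. If
$\tau$ acted trivially on the center of $\pi_1(N)$, then some element would
conjugate $g$ to $g^{-1}$. This element would normalize $\pi_1(N)$, so would
lie in it and commute with $g$, which is impossible. Therefore we may assume
that $\tau$ preserves the fibering of $N$ and reverses the direction of the
fibers.

The rest is the analysis of such involutions due to J. Montesinos
\cite{Montesinos}, which we include for completeness. Since every piece is
invariant and the JSJ graph is a tree, every JSJ torus is invariant. On it,
$\tau$ preserves orientation and reverses the fibers, so it has four fixed
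points. In particular, $\tau$ has fixed points in $N$, as it also does when
$N=M_i$. The involution induced on the planar base of $N$ reverses
orientation, has fixed points, and preserves each boundary circle. So it is
a reflection, and its quotient $E$ is a disk whose boundary is made up of
mirror points and of halves of the boundary circles. Over an arc that runs
from an interior point of $E$ to a mirror point, avoiding cone points, there
lies a disk in $N/\tau\subset S^3$. It is bounded by a fiber and meets $K_i$
twice.

There are no cone points in the interior of $E$. For the part of $N/\tau$
over a small disk about such a point, together with a neighborhood of a disk
bounded by a fiber in its boundary, would be a punctured lens space with
nontrivial fundamental group imbedded in $S^3$.

Now join one interior point of $E$ to the mirror by arcs that separate the
cone points and the half-circles from one another. The disks over these arcs
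have a common boundary, and cut $S^3$ into a cyclic chain of balls of order
$4$. A ball corresponding to a cone point is the quotient of a fibered solid
torus, and is a rational tangle. A ball corresponding to a half-circle is a
complementary ball of $N/\tau$, enlarged by a collar.

Choose a root for the JSJ tree. By induction starting at the leaves, the
image of each JSJ torus bounds an arborescent tangle on the side away from
the root. The chain of balls for the root piece then shows that $K_i$ is
arborescent.
\end{proof}

\section{Heavy and light balls}
\label{sec:labels}

In this section, we fix a core $G$ of $K$ and use it to label the balls of
order at most $4$.

For $X\subset S^3$, let $\widetilde X$ be its preimage in $M$. We call $X$
\emph{heavy} if, for some path component of $\widetilde X$, the image of its
fundamental group in $\pi_1(M)$ contains a conjugate of $G$. Otherwise $X$
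is \emph{light.} Subsets of light sets are light. A ball disjoint from $K$
is light, and a ball with $K$ in its interior is heavy. The label of a ball
is unchanged by an isotopy that keeps its boundary transverse to $K$.

\begin{lemma}
If $B$ has order at most $4$, then $B$ and $B^*$ are not both heavy.
\label{lem:not both}
\end{lemma}

\begin{proof}
This is clear for order $0$, so we may assume that $F=\partial\widetilde B$
is a sphere or a torus. If it is a sphere or is incompressible, then
$\pi_1(M)$ is the amalgamated product of the groups of the two sides, over
an abelian group. A subgroup conjugate into both factors fixes an edge of
the Bass-Serre tree, so it is abelian, and cannot be $G$.

Suppose that $F$ is a compressible torus. By symmetry, we may assume that it
compresses into $\widetilde B$. The resulting sphere separates $M$ into
$X_1$ and $X_2$, where $\widetilde B$ is the union of $X_1$ and a
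$1$-handle, and $X_2$ contains the preimage of $B^*$. The image of
$\pi_1(\widetilde B)$ in $\pi_1(M)=\pi_1(X_1)*\pi_1(X_2)$ is the free
product of $\pi_1(X_1)$ and a cyclic subgroup of $\pi_1(X_2)$. Since $G$ is
freely indecomposable and not cyclic, the Kurosh subgroup theorem shows that
if $B$ is heavy, then $G$ is conjugate into $\pi_1(X_1)$. It is then not
conjugate into $\pi_1(X_2)$, so $B^*$ is light.
\end{proof}

\begin{lemma}
Let $\mathcal F$ be a finite system of disjoint spheres and incompressible
tori in $M$. Suppose that each of the tori is $\tau$-invariant, with $\tau$
acting as $-1$ on its fundamental group. Then $G$ is conjugate into the
fundamental group of a complementary region of $\mathcal F$.
\label{lem:elliptic}
\end{lemma}

\begin{proof}
Add further spheres, disjoint from $\mathcal F$, until each complementary
region becomes irreducible when its boundary spheres are capped off. Since
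the tori are incompressible, cutting $M$ along the spheres alone and capping
off produces closed irreducible manifolds. The free product of their groups
is $\pi_1(M)$. By the uniqueness of free decompositions, the group of one of
them, say $M'$, is conjugate to the factor $\pi_1(M_i)$ that contains $G$.
If either $M'$ or $M_i$ has a JSJ torus, then this isomorphism is induced by
a homeomorphism \cite{Waldhausen}. So in all cases, $G$ is conjugate to the
group of a JSJ piece $N'$ of $M'$.

The tori of $\mathcal F$ that lie in $M'$ can be moved by an isotopy of $M'$
to be disjoint from the JSJ tori, and then those that are boundary-parallel
in $N'$ can be pushed out of $N'$. If none remains in $N'$, the lemma
follows. Suppose that a torus $F$ remains. Then $N'$ is Seifert-fibered, and
$F$ is isotopic to a vertical or a horizontal torus. A horizontal torus
would be nonseparating, since the fibers can be coherently oriented. So the
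regular fiber $h$ of $N'$ is conjugate into $\pi_1(F)$, and $\tau(h)$ is
freely homotopic to $h^{-1}$. This makes $G$ reversed, a contradiction.
\end{proof}

Here is the main result of this section.

\begin{proposition}
Let $B$ be a sum of $B_1$ and $B_2$, all three of order at most $4$. If
$B_1$ and $B_2$ are light, then $B$ is light.
\label{prop:sum}
\end{proposition}

\begin{proof}
Put $B_3=B^*$. By lemma~\ref{lem:not both}, it suffices to show that one of
$B_1$, $B_2$, $B_3$ is heavy. These balls meet in pairs in three disks with
a common boundary circle. Shrink each of them slightly, so that the closure
$Q$ of their complement is a regular neighborhood of the three disks.

Starting from the system of spheres and tori $\partial\widetilde Q$,
compress tori one at a time, along disks whose interiors miss the current
system, for as long as possible. Each compression turns a torus into a
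sphere. It cuts one adjacent region along a nonseparating disk, and attaches
a $2$-handle to the other. So the complementary regions before and after
correspond bijectively, and the image in $\pi_1(M)$ of the group of a region
can only become smaller. The final system satisfies the hypotheses of
lemma~\ref{lem:elliptic}, and its regions are $\pi_1$-injective. Let $X$ be
a final region whose group contains a conjugate of $G$. If $X$ comes from
one of the three balls, then that ball is heavy. Suppose for contradiction
that it comes from a component of $\widetilde Q$.

Consider the numbers of points of $K$ in the three disks. Any two of them
have even sum, at most $4$. Up to order, the possibilities are
\[ (0,0,0),\ (0,0,2),\ (1,1,1),\ (0,2,2),\ (0,0,4),\ (1,1,3),\ (2,2,2)\ .\]
The preimage of a disk with $0$, $1$, $2$, $3$, or $4$ branch points is
respectively two disks, a disk, an annulus, a once-holed torus, or a
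twice-holed torus. Since $\widetilde Q$ deformation retracts to the union of
the three preimages, its components have trivial fundamental group in the
first three cases, group $\Z$ in the fourth, and group $\Z^2$ in the fifth
and sixth. As $G$ is nonabelian, the pattern must be $(2,2,2)$.

In this case there are three annuli with the same two boundary circles, and
$\widetilde Q$ is the product of a pair of pants and a circle. Its fiber
$\varphi$ is a lift of the common boundary of the disks, and $\tau(\varphi)$
is freely homotopic to $\varphi^{-1}$ across any one of the annuli.

Follow this region through the compressions, capping off its boundary
spheres. As long as each compression attaches a $2$-handle to it along a
slope other than $\varphi$, it remains a Seifert-fibered space over a planar
base, with regular fiber $\varphi$. Consider the first compression of
another kind, if there is one. Either it attaches a $2$-handle along
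$\varphi$, or its disk lies in the region, which must then be a solid torus.
In both cases the result is a connected sum of solid tori and closed
manifolds of Heegaard genus at most $1$, and later compressions preserve
this property. Then $\pi_1(X)$ is a free product of cyclic groups, so it
cannot contain a conjugate of $G$.

So $X$, capped off, is Seifert-fibered with regular fiber $\varphi$. Its
fundamental group is infinite, so $\varphi$ is a nontrivial central element
of $\pi_1(X)$. Again $G$ is reversed, a contradiction.
\end{proof}

\section{Intersecting the heavy sides}
\label{sec:helly}

In this section we complete the proof of the Third Hull Theorem.

Until the end of the proof of theorem~\ref{thm:core}, $K$ is a smooth curve
with a fixed core, and $C$ is a closed round ball with $K$ in its interior.
A closed convex set $X$ with nonempty interior has the same label as
$X\cap C$. Indeed, if $X$ misses the interior of $C$, then both are light.
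Otherwise, radial projection from an interior point of $X\cap C$ gives a
deformation retraction of $X$ to $X\cap C$, which takes place away from $K$
and lifts to $M$.

Call a plane \emph{small} if it is transverse to $K$ and meets it in at most
four points. Exactly one side of a small plane is heavy. To see this, take
$C$ large enough that the plane cuts it into two balls. They are not both
light, by proposition~\ref{prop:sum}. They are not both heavy, by
lemma~\ref{lem:not both}, since each lies in the closed complement of the
other.

For a region $Y$ with polyhedral boundary transverse to $K$, write $|Y|$ for
the number of points of $K\cap\partial Y$. The following uncrossing lemma,
of a type familiar from cut problems in graphs, has the advantage of
producing convex sets.

\begin{lemma}
Let $H_1,\ldots,H_r$ be open half-spaces bounded by distinct small planes,
such that no point of $K$ lies on two of the planes. Then they can be
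numbered so that $|H_j-(H_1\cup\cdots\cup H_{j-1})|\leq 4$ for every $j$.
\label{lem:order}
\end{lemma}

\begin{proof}
Let $H_i'$ be the set of points that lie in $H_i$ and in no other $H_j$.
Whenever $K$ crosses one of the planes, the number of half-spaces containing
it changes by one. So this number equals $1$ on at most one side of the
crossing, and the crossing contributes at most $1$ to $\sum|H_i'|$. There
are at most $4r$ crossings, so some $|H_i'|\leq 4$. Number this half-space
last, and apply induction to the others.
\end{proof}

\begin{lemma}
Any four closed heavy half-spaces bounded by small planes have a common
point in $C$.
\label{lem:four}
\end{lemma}

\begin{proof}
If not, then the complementary open half-spaces $H_1,\ldots,H_4$, whose
closures are light, cover $C$. This persists under small perturbations. So
we may assume that the four planes are in general position, and that their
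lines of intersection miss $K$. Number them as in lemma~\ref{lem:order}, and
choose affine coordinates in which $H_1$, $H_2$, and $H_3$ are $x<0$, $y<0$,
and $z<0$. Put
\begin{align*}
Y_1&=\{x\leq 0\}, & Y_2&=\{x\geq 0,\ y\leq 0\},\\
Y_3&=\{x\geq 0,\ y\geq 0,\ z\leq 0\}, & Y_4&=\{x\geq 0,\ y\geq 0,\ z\geq 0\}.
\end{align*}
Since the $H_j$ cover $C$, we have $Y_4\cap C\subset H_4$. So all four $Y_j$
are light and satisfy $|Y_j|\leq 4$.

Let $C'$ be a round ball whose interior contains $C$ and the origin, and
replace each $Y_j$ by its intersection with $C'$. The $Y_j$ are now cones on
the four faces of a subdivision of $\partial C'$ isomorphic to the boundary
of a tetrahedron. So the union of any two of them is a ball which is their
sum, and $C'$ is the sum of this ball and the union of the other two.

Let $n_{ij}$ be the number of points of $K$ in $Y_i\cap Y_j$. Then
\[ |Y_1\cup Y_2|+|Y_1\cup Y_3|+|Y_1\cup Y_4|
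   =2\sum_{i<j}n_{ij}=\sum_j|Y_j|\leq 16\ .\]
The three terms on the left are even, so one of them, say $|Y_1\cup Y_j|$,
is at most $4$. The union of the other two balls has the same order. By
proposition~\ref{prop:sum}, both unions are light, and by a further
application, $C'$ is light. This is impossible, since $C'$ contains $K$.
\end{proof}

\begin{theorem}
If $K$ has a core, then $u(K)\geq 3$.
\label{thm:core}
\end{theorem}

\begin{proof}
Suppose that $u(K)\leq 2$. By lemma~\ref{lem:smooth}, we may choose the
smooth curve $K$ so that every point lies on a small plane. By
lemma~\ref{lem:four} and Helly's theorem, some $x\in C$ lies in the closed
heavy side of every small plane. Take a small plane through $x$, and
translate it slightly into its heavy side. By transversality, it remains
small, and its heavy side is the translate of the original one. This side
does not contain $x$, a contradiction.
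\end{proof}

We can now assemble the Third Hull Theorem. If $K$ is a connected sum of
arborescent knots, then $u(K)\leq 2$ by lemma~\ref{lem:arborescent} and
proposition~\ref{prop:upper}. Conversely, if $K$ is nontrivial and
$u(K)\leq 2$, then $K$ has no core by theorem~\ref{thm:core}, so its prime
summands are arborescent by proposition~\ref{prop:no core}. We have in fact
proven:

\begin{corollary}
For a nontrivial knot $K$, the following are equivalent.
\begin{enumerate}
\item $u(K)\leq 2$.
\item $K$ has no core.
\item $K$ is a connected sum of arborescent knots.
\item $w(K)\leq 4$.
\end{enumerate}
\end{corollary}

It remains to verify the first corollary of the introduction. We use the
inequalities of \cite{CKKS}, that $u(K)$ is at least $2$ for a nontrivial
knot and is at most the bridge number. The group of a hyperbolic piece has
trivial centralizer, so it is a core, which gives (1). The first assertion
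of (2) is now immediate. The knot $8_{18}$ has bridge number $3$, and its
double branched cover is the Fibonacci manifold with group $F(2,8)$
\cite{MV}, which is hyperbolic \cite{HKM}. For (3), the listed knots are
$2$-bridge or Montesinos knots. Every other $T(p,q)$ has $1/p+1/q<1/2$, so
its double branched cover, the Brieskorn manifold $\Sigma(2,p,q)$, is
Seifert-fibered with infinite fundamental group \cite{Milnor}. The covering
involution preserves the oriented fibers, so it acts trivially on the
center, and the whole fundamental group is a core.

\end{document}
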